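# A short proof of the intersection formula for Masur–Veech volumes of odd strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Möller and Sauvaget expressed the Masur–Veech volume of a stratum of quadratic differentials with odd orders as a top self-intersection number of the tautological class. We give a short proof that uses neither multi-scale differentials nor the asymptotic theory of variations of Hodge structure. The curvature of the area metric is a difference of two semipositive forms. As a result, the only boundary estimate needed is that areas grow at most logarithmically when a node forms. We also derive the formula for the principal strata in terms of linear Hodge integrals.

## 1. Introduction

When a stratum of differentials has no relative periods, its Masur–Veech volume form is a constant multiple of the top power of a curvature form. This is a matter of linear algebra. The difficulty in turning the volume into an intersection number is that the metric, given by the flat area, is singular at the boundary, so Chern–Weil theory does not apply directly. In this paper we resolve this difficulty by a positivity argument.

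### Masur–Veech volumes

Let $\nu=(\nu_1,\dots,\nu_s)$, with $s>0$, be a tuple of odd integers $\nu_j\ge -1$ with sum $4g-4$. In particular $s$ is even. Let $\mathcal Q_{g,s}(\nu)$ be the stratum of quadratic differentials of genus $g$ with labeled singularities of these orders. Its dimension is $d=2g-2+s$.

Let $\overline{\mathcal Q}_{g,n}\to\overline{\mathcal M}_{g,n}$ be the quadratic Hodge bundle, with fibers $H^0(X,\omega_X^{\otimes2}(x_1+\dots+x_n))$. The incidence variety compactification $\mathbb P\overline{\mathcal Q}_{g,s}(\nu)$ of [BCGGM] is the closure of the projectivized stratum in the bundle of lines $\mathbb P\overline{\mathcal Q}_{g,s}$. Put $\zeta=c_1(\mathcal O(1))$. Under a map forgetting marked points, $\overline{\mathcal Q}_{g,n}$ pulls back to a subbundle of $\overline{\mathcal Q}_{g,s}$, so twisting only at the poles gives the same closure and the same $\zeta$. Integrals over moduli spaces are taken in the orbifold sense, and volumes are normalized as in Section 2.1.

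**Theorem 1.1** ([CMS, Theorem 1.2]). *For every such $\nu$,*
$$
\operatorname{vol}(\mathcal Q_{g,s}(\nu))=\frac{2^{3-s}(2\pi \mathrm i)^{2g-2+s}}{(2g-3+s)!}\int_{\mathbb P\overline{\mathcal Q}_{g,s}(\nu)}\zeta^{2g-3+s}.
$$

The idea of the proof is as follows. The form representing $\zeta$ becomes semipositive after adding $t\geq2$ times the Chern form of the Hodge bundle of the canonical double cover. For positive forms, Stokes' theorem compares total masses using only the size of the potentials, with no estimate on their derivatives. This gives a Chern–Weil identity for all $t\ge2$. The identity is polynomial in $t$, so it also holds at $t=0$.

For the principal strata the right-hand side can be written in terms of the cotangent classes $\psi_j$ and the Chern classes $\lambda_j$ of the Hodge bundle.

**Theorem 1.2** ([CMS, Theorem 1.3]). *Let $2g-2+n>0$ and $N=4g-4+2n$, and suppose that $\mathcal Q_{g,N}(1^{4g-4+n},-1^n)$ is nonempty. Its volume is*
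$$
\frac{2^{2g+1}\pi^{6g-6+2n}}{(6g-7+2n)!}\sum_{i=0}^g\frac{(4g-4+n)!}{(2g-3+n+i)!}\int_{\overline{\mathcal M}_{g,2g-3+2n+i}}\psi_{n+1}^2\cdots\psi_{2g-3+2n+i}^2\,\lambda_{g-i}.
$$
*For $g\ge2$ this equals*
$$
\frac{2^{2g+1}\pi^{6g-6+2n}}{(6g-7+2n)!}\sum_{i=0}^g\frac{(4g-4+n)!\,(4g-7+2n+i)!!}{(2g-3+i)!\,(4g-7+i)!!}\int_{\overline{\mathcal M}_{g,2g-3+i}}\psi_1^2\cdots\psi_{2g-3+i}^2\,\lambda_{g-i}.
$$

### Related works

The proof in [CMS] follows Sauvaget's treatment of the minimal strata [Sa] and takes the Chern–Weil identity from Costantini, Möller and Zachhuber [CMZ]. They construct the space of multi-scale $k$-differentials and estimate the curvature in perturbed period coordinates. The published version of [CMZ] also shows that the area metric is in general not good in Mumford's sense.

A second route is due to Koziarz and Nguyen [KN] and Nguyen [Ng]. Like ours, it works on an unspecified resolution of a finite cover. It then applies a theorem of Kollár [Ko], which rests on the several-variable asymptotics of Cattani, Kaplan and Schmid [CKS]. Both routes give identities of currents. We prove only the identity of top-degree integrals, which is all that Theorem 1.1 requires. Lemmas 2.2–2.4 take the place of [CMZ] and [Ko].

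The ingredients have classical origins. Lemma 2.1 is the local comparison of [Sa] and [CMS], computed here by a determinant. Lemma 2.2 is a case of Griffiths' curvature formula [Gr], and Lemma 2.3 is the usual estimate at a node, as in [Ma]. Lemma 2.4 is a smooth variant of Taylor's comparison theorem for plurisubharmonic functions of logarithmic growth [Ta], see also [BT]. General Chern–Weil formulas for semipositive singular metrics, or differences of them, appear in [BBHJ] and [Gu]. Our contribution is the observation that these elementary facts suffice for the area metric, and we prove all four lemmas in full. The deduction of Theorem 1.2 follows [CMS], except that a direct cancellation replaces Chiodo's formula.

### Organization of the paper

Section 2 proves Theorem 1.1, and Section 3 deduces Theorem 1.2.

## 2. Volumes of the odd strata

We write $m=d-1$ for the dimension of the projectivized stratum and $\mathrm{dd}^c=\frac{\mathrm i}{2\pi}\partial\bar\partial$. A Hermitian line bundle with local holomorphic frame $e$ then has Chern form $-\mathrm{dd}^c\log\|e\|^2$. For real $(1,1)$-forms, $\alpha\le\beta$ means that $\beta-\alpha$ is semipositive. In dimension $m$, the inequalities $0\le\alpha\le\beta$ imply $0\le\alpha^m\le\beta^m$.

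### 2.1. The volume form in period coordinates

For $(X,q)\in\mathcal Q_{g,s}(\nu)$ let $p\colon\widehat X\to X$ be the canonical double cover, with $p^*q=\omega^2$. It is branched at all $s$ singularities and has genus $\widehat g=2g-1+s/2$. Put
$$
A(q)=2\int_X|q|=\frac{\mathrm i}2\int_{\widehat X}\omega\wedge\bar\omega .
$$
Let $H_1^-\subset H_1(\widehat X,\mathbb Z)$ be the anti-invariant lattice of the deck involution. Since all orders are odd, the periods of $\omega$ over a basis of $H_1^-$ are local coordinates on the stratum [BCGGM, Section 2]. Let $\mu$ be Lebesgue measure in these coordinates. The Masur–Veech volume is
$$
\operatorname{vol}(\mathcal Q_{g,s}(\nu))=2d\cdot\mu\{A\le1\}.
$$
Thus $\operatorname{Hom}(H_1^-,\mathbb Z[\mathrm i])$ has covolume one. This is the normalization used in the computation of [CMS, Lemma 2.1], and the one to which the constant in Theorem 1.1 belongs. (The anti-invariant part of $H^1(\widehat X,\mathbb Z[\mathrm i])$, named in [CMS, Section 2.1], is a sublattice of index $2^{4g}$, by (1) below.)

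The function $h=A^2$ is a Hermitian metric on $\mathcal O(-1)$ over $\mathbb P\mathcal Q_{g,s}(\nu)$. The dual metric has Chern form
$$
\zeta_h=2\,\mathrm{dd}^c\log A(q),
$$
where $q$ is any local holomorphic frame of $\mathcal O(-1)$.

**Lemma 2.1.** *The pushforward of $2d\cdot\mu|_{\{A\le 1\}}$ to $\mathbb P\mathcal Q_{g,s}(\nu)$ is*
$$
\frac{2^{2g+1}(\pi\mathrm i)^d}{m!}\,\zeta_h^m .
$$

*Proof.* Let $J$ be the intersection matrix of a basis of $H_1^-$. We claim that
$$
\det J=2^{2g}.\tag{1}
$$
Poincaré duality identifies $H_1^-$ with the anti-invariant part of the unimodular lattice $H^1(\widehat X,\mathbb Z)$. The invariant and anti-invariant parts are orthogonal complements of each other, so they have the same discriminant. Every loop based at a branch point lifts to a loop, so $p_*$ is onto on $H_1$. Hence $p^*H^1(X,\mathbb Z)$ is primitive, and therefore is the whole invariant part. As $p^*$ doubles the cup product, (1) follows.

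By the Riemann bilinear relations, $A$ is the Hermitian form in the periods with matrix $\pm\frac{\mathrm i}2J^{-1}$. Since $d$ is even, its determinant is $\Delta=\mathrm i^d\,2^{-d-2g}$.

Write the period vector locally as $t\cdot(1,z)$ with $z\in\mathbb C^m$. Let $F(z)$ be the value of $A$ at $(1,z)$, and let $dV$ denote Lebesgue measure. Then $\mu=|t|^{2m}dV(t)\,dV(z)$. The values $t$ and $-t$ give the same quadratic differential, so the pushforward is
$$
2d\cdot\frac12\left(\int_{|t|^2\le1/F}|t|^{2m}dV(t)\right)dV(z)=\pi F^{-d}\,dV(z).
$$
On the other hand,
$$
\det\big(\partial_j\bar\partial_k\log F\big)=F^{-d}\det\begin{pmatrix}F&\bar\partial_kF\\ \partial_jF&\partial_j\bar\partial_kF\end{pmatrix}=\Delta F^{-d}.
$$
Indeed, the bordered matrix is the Gram matrix of $(1,z)$ and the last $m$ standard basis vectors, and these form a basis of determinant one. Therefore
$$
\zeta_h^m=\frac{2^m\,m!}{\pi^m}\,\Delta F^{-d}\,dV(z)=\frac{m!}{2^{2g+1}(\pi\mathrm i)^d}\cdot\pi F^{-d}\,dV(z).\qquad\square
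$$

### 2.2. Positivity of the curvature

The spaces $H^{1,0}(\widehat X)$ form the Hodge bundle of the double covers, with the metric $\frac{\mathrm i}2\int\eta\wedge\bar\eta$. Its first Chern form is
$$
\widehat\lambda_h=-\mathrm{dd}^c\log\det G,
$$
where $G$ is the Gram matrix of a local holomorphic frame.

**Lemma 2.2.** *For every $t\ge2$ we have $\zeta_h+t\widehat\lambda_h\ge0$.*

*Proof.* It suffices to check this at the center of a small holomorphic disc with coordinate $w$. Trivialize $H^1(\widehat X_w,\mathbb C)$ flatly over the disc. The Hermitian form $\frac{\mathrm i}2\int\eta\wedge\bar\eta$ is then constant. It is positive definite on $H^{1,0}(\widehat X_0)$ and negative definite on the orthogonal complement $H^{0,1}(\widehat X_0)$. Choose coordinates on these two spaces in which it is $|a|^2-|b|^2$.

The space $H^{1,0}(\widehat X_w)$ varies holomorphically, so it is the graph of a holomorphic matrix $Z(w)=wB+O(w^2)$. In the frame given by the graph, $\det G=\det(I-Z^*Z)$. Also $\omega_w=(a(w),Z(w)a(w))$ with $a$ holomorphic and nonzero, so $A=|a|^2-|Za|^2$. At $w=0$ we get
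$$
-\partial_w\partial_{\bar w}\log\det G=\operatorname{tr}B^*B\ge0,
$$
$$
\partial_w\partial_{\bar w}\log A=\partial_w\partial_{\bar w}\log|a|^2-\frac{|Ba|^2}{|a|^2}\ge-\operatorname{tr}B^*B,
$$
since $\log|a|^2$ is subharmonic. Thus $\widehat\lambda_h\ge0$ and $\zeta_h\ge-2\widehat\lambda_h$. $\square$

### 2.3. Growth of the area

Let $\overline Y$ be a projective manifold, $D$ an effective divisor and $Y=\overline Y\smallsetminus D$. Let $\sigma$ be the canonical section of $\mathcal O(D)$, and choose a smooth metric on $\mathcal O(D)$ such that
$$
\rho=-\log\|\sigma\|^2\ge1.
$$
Then $\rho\colon Y\to[1,\infty)$ is proper. Moreover $\mathrm{dd}^c\rho$ extends smoothly to $\overline Y$, as the Chern form of $\mathcal O(D)$.

Consider a family of stable pointed curves $X_y$ over $\overline Y$ that is smooth over $Y$. Let $\mathcal E_1$ be its Hodge bundle and $\mathcal E_2$ its quadratic Hodge bundle. Give both arbitrary smooth Hermitian metrics over $\overline Y$.

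**Lemma 2.3.** *There is a constant $C$ such that for $k=1,2$, all $y\in Y$ and all unit vectors $\eta\in(\mathcal E_k)_y$,*
$$
C^{-1}\le\int_{X_y}|\eta|^{2/k}\le C\rho(y).
$$

*Proof.* The unit sphere bundle over $\overline Y$ is compact, so we may work near one of its points $(y_0,\eta_0)$. The differential $\eta_0$ is nonzero at some smooth unmarked point of $X_{y_0}$. Integrating over a small coordinate disc around this point in the nearby fibers gives the lower bound.

For the upper bound, cover $X_{y_0}$ by finitely many relatively compact charts of the total space. They also cover the nearby fibers. In each chart $\eta$ is a uniformly bounded function times one of the following:

- $du^k$;
- $du^2/u$, at a marked point when $k=2$;
- $(du/u)^k$, in a chart $\{uv=\tau(y),\ |u|,|v|<1\}$ at a node.

The first two cases give bounded contributions. The third gives at most a constant times
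$$
\int_{|\tau(y)|<|u|<1}\frac{dV(u)}{|u|^2}=2\pi\log\frac1{|\tau(y)|}.
$$
The holomorphic function $\tau$ has no zeros outside $D$. By the Nullstellensatz it divides a power of a local equation of $D$. Hence $\log(1/|\tau|)=O(\rho)$. $\square$

### 2.4. Comparison of total masses

**Lemma 2.4.** *Let $Y$ be a complex manifold of dimension $m$ with a smooth proper function $\rho\colon Y\to[1,\infty)$. Let $\alpha$ and $\beta=\alpha+\mathrm{dd}^c\varphi$ be smooth closed real $(1,1)$-forms, where $\varphi$ is a smooth real function. Suppose that*
$$
\alpha\ge\pm\mathrm{dd}^c\rho,\qquad\beta\ge\pm\mathrm{dd}^c\rho,\qquad \varphi/\rho\to0\ \text{ as }\rho\to\infty .
$$
*Then $\int_Y\alpha^m=\int_Y\beta^m$.*

*Proof.* Both forms are semipositive, so the integrals exist in $[0,\infty]$. Fix $0<\varepsilon<1$ and put
$$
u=\varphi+\varepsilon\rho,\qquad\beta_\varepsilon=\alpha+\mathrm{dd}^cu=\beta+\varepsilon\,\mathrm{dd}^c\rho .
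$$
The sets $\{u\le R\}$ are compact, and $0\le\beta_\varepsilon\le(1+\varepsilon)\beta$.

Given $R$, choose a smooth convex function $\chi$ that is constant on $(-\infty,R]$ and satisfies $\chi(x)=x$ for $x\ge R+1$. Then $0\le\chi'\le1$, so
$$
\gamma:=\alpha+\mathrm{dd}^c\chi(u)=(1-\chi'(u))\,\alpha+\chi'(u)\,\beta_\varepsilon+\chi''(u)\,\tfrac{\mathrm i}{2\pi}\partial u\wedge\bar\partial u\ \ge\ 0 .
$$
We have $\gamma=\alpha$ on $\{u<R\}$. Also $\gamma-\beta_\varepsilon=\mathrm{dd}^c(\chi(u)-u)$, where $\chi(u)-u$ is supported in the compact set $K=\{u\le R+1\}$. Hence $\gamma^m-\beta_\varepsilon^m$ is the differential of a form supported in $K$. By Stokes' theorem,
$$
\int_{\{u<R\}}\alpha^m\le\int_K\gamma^m=\int_K\beta_\varepsilon^m\le(1+\varepsilon)^m\int_Y\beta^m .
$$
Letting $R\to\infty$ and then $\varepsilon\to0$ gives $\int_Y\alpha^m\le\int_Y\beta^m$. The hypotheses are symmetric in $\alpha$ and $\beta$, so equality holds. $\square$

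*Proof of Theorem 1.1.* We have $2^{2g+1}(\pi\mathrm i)^d=2^{3-s}(2\pi\mathrm i)^d$. By Lemma 2.1 it therefore suffices to prove
$$
\int_P\zeta_h^m=\int_{\overline P}\zeta^m\tag{2}
$$
for each connected component $P$ of $\mathbb P\mathcal Q_{g,s}(\nu)$, with closure $\overline P$.

We first pass to a projective manifold. Take an irreducible affine étale chart $U\to P$ on which $\mathcal O(-1)$ has a frame $q$. The canonical double covers of $q$, marked at their ramification points, define a morphism
$$
U\to W=\overline P\times\overline{\mathcal M}_{\widehat g,s}.
$$
The proper Deligne–Mumford stack $W$ admits a finite surjection from a scheme $W'$ [LMB, Théorème 16.6]. Take a component of $U\times_WW'$ dominating $U$, which is an affine variety, and compactify it projectively. Resolve the singularities and the indeterminacy of the map to $W'$ [Hi].

This gives a projective manifold $\overline Y$ with a morphism to $W$, such that $\overline Y\to\overline P$ is surjective and generically finite. It carries two families of stable pointed curves. Over the complement $Y$ of a suitable divisor $D$, both are smooth and the second is the canonical double cover of the first. Pulling back multiplies both sides of (2) by the degree of $\overline Y\to\overline P$, since proper subvarieties have measure zero. So we may replace $(P,\overline P)$ by $(Y,\overline Y)$. Let $\rho$ be as in Section 2.3.

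Choose smooth metrics over $\overline Y$ on the quadratic Hodge bundle of the first family, which contains $\mathcal O(-1)$, and on the Hodge bundle of the second. Let $\zeta_0$ and $\widehat\lambda_0$ be the resulting first Chern forms of $\mathcal O(1)$ and of this Hodge bundle. On $Y$ we have $\zeta_h=\zeta_0+\mathrm{dd}^c\varphi_1$ and $\widehat\lambda_h=\widehat\lambda_0+\mathrm{dd}^c\varphi_2$ with the globally defined functions
$$
\varphi_1=2\log\frac{A(q)}{\|q\|},\qquad\varphi_2=-\log\frac{\det G}{\det G_0}.
$$
Here $G_0$ is the Gram matrix for the smooth metric. By Lemma 2.3, $A(q)/2\|q\|$ and all eigenvalues of $G_0^{-1}G$ lie between $C^{-1}$ and $C\rho$. Hence $\varphi_1$ and $\varphi_2$ are $O(1+\log\rho)$.

By compactness there is a Kähler form $\Omega$ on $\overline Y$ so large that
$$
\Omega\ge\pm\mathrm{dd}^c\rho,\qquad\widehat\lambda_0+\Omega\ge0,\qquad\zeta_0+\widehat\lambda_0+\Omega\ge\pm\mathrm{dd}^c\rho .
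$$
Put
$$
\alpha_t=\zeta_0+t(\widehat\lambda_0+\Omega),\qquad\beta_t=\zeta_h+t(\widehat\lambda_h+\Omega)=\alpha_t+\mathrm{dd}^c(\varphi_1+t\varphi_2).
$$
For $t\ge2$ we have $\alpha_t\ge\pm\mathrm{dd}^c\rho$ by the choice of $\Omega$, and $\beta_t\ge\Omega\ge\pm\mathrm{dd}^c\rho$ by Lemma 2.2. Lemma 2.4 gives
$$
\int_Y\beta_t^m=\int_{\overline Y}\alpha_t^m<\infty\qquad(t\ge2).
$$
Both integrands are polynomials in $t$ of degree at most $m$. By Lagrange interpolation, the value of such a polynomial at $0$ is a fixed linear combination of its values at $2,\dots,m+2$. Hence $\zeta_h^m=\beta_0^m$ is integrable, and
$$
\int_Y\zeta_h^m=\int_{\overline Y}\zeta_0^m=\int_{\overline Y}\zeta^m .
$$
This proves (2). $\square$

## 3. Volumes of the principal strata

In this section we deduce Theorem 1.2.

### 3.1. The Segre class of the quadratic Hodge bundle

Let $f$ be the universal curve over $\overline{\mathcal M}_{g,n}$ and $S$ the sum of its marked sections. Put $K=c_1(\omega_f(S))$ and $\kappa_j=f_*K^{j+1}$. Let $\kappa_{(\ell)}$ be the pushforward of $\psi_{n+1}^2\cdots\psi_{n+\ell}^2$ from $\overline{\mathcal M}_{g,n+\ell}$ to $\overline{\mathcal M}_{g,n}$.

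**Lemma 3.1.** *The total Segre class of $\overline{\mathcal Q}_{g,n}$ is*
$$
c(\overline{\mathcal Q}_{g,n})^{-1}=\Big(\sum_{j=0}^g(-1)^j\lambda_j\Big)\Big(\sum_{\ell\ge0}(-1)^\ell\frac{\kappa_{(\ell)}}{\ell!}\Big).
$$

*Proof.* For a line bundle $L$ on the universal curve, the Grothendieck–Riemann–Roch formula reads
$$
\operatorname{ch}Rf_*L=f_*\Big(e^{c_1(L)}\Big(\frac{K-S}{e^{K-S}-1}+T\Big)\Big),
$$
where $T$ is pushed forward from the locus of nodes [Mu, Section 5]. Residues trivialize $\omega_f(S)$ along the sections and, up to sign, along the nodes. Thus $K\cdot S=K\cdot T=0$ rationally.

Let $\mathbb E$ be the Hodge bundle. Subtracting the formula for $L=\omega_f$ from the one for $L=\omega_f^{\otimes2}(S)$ gives
$$
\operatorname{ch}\overline{\mathcal Q}_{g,n}-\operatorname{ch}\mathbb E+1=f_*\Big((e^K-1)\,e^{K-S}\Big(\frac{K-S}{e^{K-S}-1}+T\Big)\Big)=f_*(Ke^K)=\sum_{j\ge0}\frac{\kappa_j}{j!},
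$$
because the factor $e^K-1$ annihilates $S$ and $T$. Now use the identity $c^{-1}=\exp\sum_{j\ge1}(-1)^j(j-1)!\operatorname{ch}_j$ and Mumford's relation $c(\mathbb E)^{-1}=c(\mathbb E^*)$ [Mu, Section 5]. They give
$$
c(\overline{\mathcal Q}_{g,n})^{-1}=c(\mathbb E^*)\exp\sum_{j\ge1}\frac{(-1)^j\kappa_j}j .
$$
Faber's pushforward formula [AC, Section 1] states that $\kappa_{(\ell)}=\sum_{\sigma\in\mathfrak S_\ell}\prod_c\kappa_{|c|}$, where $c$ runs over the cycles of $\sigma$. By the exponential formula for permutations, the exponential above is $\sum_\ell(-1)^\ell\kappa_{(\ell)}/\ell!$. $\square$

### 3.2. Reduction to linear Hodge integrals

*Proof of Theorem 1.2.* Here $d=6g-6+2n$. Forgetting the marked zeros maps the compactified principal stratum onto $\mathbb P\overline{\mathcal Q}_{g,n}$, with degree $(4g-4+n)!$ and compatibly with $\zeta$. The top power of $\zeta$ on this projective bundle pushes forward to the top Segre class. By Theorem 1.1 the volume is therefore
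$$
\frac{2^{2g+1}(\pi\mathrm i)^d\,(4g-4+n)!}{(d-1)!}\int_{\overline{\mathcal M}_{g,n}}c(\overline{\mathcal Q}_{g,n})^{-1}.
$$
For $0\le i\le g$ put $\ell=2g-3+n+i$ and
$$
I_i(n)=\frac1{\ell!}\int_{\overline{\mathcal M}_{g,n+\ell}}\psi_{n+1}^2\cdots\psi_{n+\ell}^2\,\lambda_{g-i}.
$$
By Lemma 3.1 and the projection formula, the integral of the Segre class is $(-1)^{3g-3+n}\sum_iI_i(n)$. This sign cancels $\mathrm i^d$, and we obtain the first formula.

Now let $g\ge2$ and $n\ge1$. The string and dilaton equations [Wi] apply to $I_i(n)$, since $\lambda_{g-i}$ is compatible with forgetful maps. The string equation at the first marked point yields $\ell$ equal integrals over $\overline{\mathcal M}_{g,n+\ell-1}$, each with one factor $\psi^2$ lowered to $\psi$. The dilaton equation removes the point carrying that factor and multiplies by $2g-2+(n+\ell-2)$. Hence
$$
I_i(n)=(4g-7+2n+i)\,I_i(n-1),\qquad\text{and so}\qquad I_i(n)=\frac{(4g-7+2n+i)!!}{(4g-7+i)!!}\,I_i(0).
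$$
This gives the second formula. $\square$
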